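\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Error Exponents of Nonzero-sum Hypothesis Testing Games\\ with Arbitrary Attacks and Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yasodharan and Loiseau proved that the equilibrium error of their hypothesis testing game decays at the Chernoff rate of the cheapest attack. They assumed a finite alphabet, a unique cheapest attack and a separation condition. We determine the exponent for any measurable space, any set of attacks and any cost function. It is the minimum of a Chernoff information, contributed by the cheapest attacks, and a relative entropy, contributed by all attacks that cost less than the reward for evading detection. The only exception is a tie, which occurs for at most countably many values of the reward. At a tie we give sharp bounds and show that the exponent need not exist. The original finite model has no exception, and in its new regime we also find the second-order term. We obtain a corresponding result in the Neyman-Pearson framework.
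\end{abstract}

\section{Introduction}

A detector used for security faces an opponent who chooses how to attack, and attacks that are harder to detect are often more expensive. Yasodharan and Loiseau \cite{YL} modeled this as a nonzero-sum game. A normal user produces $n$ independent samples from $p$. An attacker produces them from a distribution $q\in Q$ of her choice, pays $c(q)$, and earns one unit if she is not detected. The defender chooses a test so as to minimize his classification error.

The main theorem of \cite{YL} says that the error $e_n$ at a Nash equilibrium decays with exponent $C(p,q^*)$, the Chernoff information between $p$ and the cheapest attack $q^*$. It requires a finite alphabet, uniqueness of $q^*$, and the separation condition
\begin{equation}\label{eq:A4}
D(q\|q^*)<D(q\|p)\quad\text{for every } q\in Q,
\end{equation}
which is Assumption (A4) there. Numerical examples in \cite{YL} indicate that the conclusion fails without \eqref{eq:A4}. The exponent in that case, the case of several cheapest attacks, and general alphabets were all left open.

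We treat the three questions together. Our contributions are as follows.
\begin{enumerate}
\item In the finite model of \cite{YL}, with neither separation nor uniqueness, we show that every sequence of equilibria satisfies
\begin{equation}\label{eq:formula}
\lim_{n\to\infty}-\frac1n\log e_n=\min\Big\{\inf_{q:\,c(q)=0}C(p,q),\ \inf_{q:\,c(q)<1}D(q\|p)\Big\},
\end{equation}
where the cost is normalized to have infimum zero (Corollary~\ref{cor:explicit}).
\item We prove a version of \eqref{eq:formula} with no assumption on the sample space, on $p$, on $Q$ or on $c$ (Theorem~\ref{thm:main}). The level sets of $c$ are replaced by suitable closures. The theorem gives the exact exponent unless a certain monotone function jumps at $1$, and we show that this exception cannot be removed (Proposition~\ref{prop:tie}).
\item In the finite model, when the second term of \eqref{eq:formula} is the smaller, we find the term of order $\sqrt n$ in $\log e_n$ (Theorem~\ref{thm:second}). It explains the numerical values reported in \cite{YL}.
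\item We determine the Neyman-Pearson exponent in the same generality (Theorem~\ref{thm:np}). There \eqref{eq:A4} turns out to be unnecessary in every dimension, contrary to the expectation expressed in \cite[Appendix A]{YL}.
\end{enumerate}

\subsection{Related Work}

Zero-sum detection games were studied by Barni and Tondi \cite{BT}, and worst-case exponents against adaptive adversaries by Brand\~ao et al.\ \cite{BHLP}. The game with attack costs is due to \cite{YL}, and we use the observation made there that it has the same best responses as a zero-sum game. Zhang and Zou \cite{ZZ} studied a sequential version, and Pan, Li and Tan \cite{PLT} an $M$-ary sequential game. Both construct asymptotic equilibria. We know of no later work that determines the fixed-sample equilibrium exponent without \eqref{eq:A4}.

For $c\equiv0$ the game is a minimax test against a composite alternative. Mosonyi, Szil\'agyi and Weiner \cite{MSW} showed that on infinite alphabets its exponents can be smaller than the worst pairwise exponents. Vera-Sig\"uenza and Esposito \cite{VE} give exact exponents for compact convex classes on finite alphabets. For an arbitrary class, Ram and Ramdas \cite{RR} introduced a regularized relative entropy, and showed that no regularization is needed under weak compactness. Degenne and Serr\'e \cite{DS} proved that this quantity is the Stein exponent, and studied it through closures of the class made of sub-probability measures. The case $c\equiv 0$ of Theorem~\ref{thm:np} concerns the same exponent, and we claim no novelty for that case. The Bayesian game needs more, because both error probabilities are exponentially small and the attacker has costs.

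Our closure imposes, at all sample sizes at once, a condition like the one defining the effective null of Larsson, Ramdas and Ruf \cite{LRR}. The compactness argument follows the pattern of Sanov's theorem in the topology of setwise convergence \cite{GOR}, and its extension to $U$-statistics \cite{ES}. The second-order analysis uses Hoeffding's test \cite{H65} and the normal approximation of Strassen \cite{St}.

\section{Basic Setup and Hypothesis Testing Background}

Let $\X$ be a measurable space. For a finite measure $\rho$, write $|\rho|$ for its mass, $\rho^m$ for its $m$-fold product, and $\rho(f)=\int f\,d\rho$. All functions are measurable, logarithms are natural, and $\inf\emptyset=\infty$.

For a probability measure $\nu$, let $D(\nu\|\rho)=\nu(\log\frac{d\nu}{d\rho})$ if $\nu\ll\rho$, and $\infty$ otherwise. If $|\rho|\le1$, then $D(\nu\|\rho)\ge0$, with equality only when $\rho=\nu$. For $\rho\ne0$ we have the standard formulas \cite{DZ,PW}
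\begin{equation}\label{eq:DV}
D(\nu\|\rho)=\sup_h\{\nu(h)-\log\rho(e^h)\}=\sup_\pi\sum_{A\in\pi}\nu(A)\log\frac{\nu(A)}{\rho(A)}.
\end{equation}
Here $h$ ranges over bounded functions and $\pi$ over finite partitions. On a Polish space, bounded continuous $h$ suffice. The Chernoff information is
\[
C(p,\rho)=\inf_\nu\max\{D(\nu\|p),D(\nu\|\rho)\},
\]
with the infimum over probability measures. The exponent $\Lambda_0^*(0)$ of \cite{YL} is $C(p,q^*)$.

We use two more classical facts. On an alphabet of $d$ letters, the empirical distribution $\hat\nu$ of $n$ samples satisfies
\begin{equation}\label{eq:types}
q^n(\hat\nu\in\Gamma)\le(n+1)^d\exp\big(-n\inf_{\nu\in\Gamma}D(\nu\|q)\big).
\end{equation}
On any space, if $|\rho|\le 1$ and $D(\nu\|\rho)<r$, then for any functions $f_n:\X^n\to[0,1]$,
\begin{equation}\label{eq:com}
\rho^n(f_n)\ge e^{-nr}\big(\nu^n(f_n)-o(1)\big).
\end{equation}
To see this, integrate over $\{d\nu^n/d\rho^n\le e^{nr}\}$. The $\nu^n$-probability of this set tends to one by the law of large numbers.

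\section{Hypothesis Testing Game in the Bayesian Framework}

\subsection{Problem Formulation}

Fix a probability measure $p$ on $\X$, a nonempty set $Q$ of probability measures, a cost $c:Q\to[0,\infty)$ and a weight $\gamma>0$. Subtracting a constant from $c$ does not affect equilibria, so we take $\inf_Qc=0$. Put $Q_t=\{q\in Q:c(q)\le t\}$. We give $Q$ the $\sigma$-field generated by $c$ and the maps $q\mapsto q(A)$. For a finite measure $\sigma$ on $Q$, let $q^n_\sigma=\int q^n\,\sigma(dq)$.

The attacker chooses a probability measure $\sigma$ on $Q$. The defender chooses a test $\varphi:\X^n\to[0,1]$, the probability of declaring an attack. A mixture of tests is equivalent to its average, so he needs no further randomization. The attacker maximizes $u^A_n$ and the defender minimizes $e_n$, where
\[
u^A_n(\sigma,\varphi)=q^n_\sigma(1-\varphi)-\sigma(c),\qquad
e_n(\sigma,\varphi)=q^n_\sigma(1-\varphi)+\gamma p^n(\varphi).
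\]

A pair is an \emph{$\eta$-equilibrium} if neither player can gain more than $\eta$ by deviating. It is a Nash equilibrium (NE) if $\eta=0$. An \emph{equilibrium sequence} is a sequence of $\eta_n$-equilibria $(\sigma_n,\varphi_n)$ with $\eta_ne^{nr}\to0$ for every $r$. Every sequence of NE is one. For such a sequence we write
\[
e_n=e_n(\sigma_n,\varphi_n),\qquad E_n=-\frac1n\log e_n.
\]

The main theorem needs no assumption. For more explicit statements we use one of the following.
\begin{enumerate}
\item[(C)] $\X$ is Polish and every $Q_t$ is weakly compact.
\item[(F)] $\X$ is finite, $Q$ is closed, $p\notin Q$, $c$ is continuous, and $p$ and all $q\in Q$ have full support.
\end{enumerate}
Condition (F) implies (C). It is the set of assumptions of \cite{YL} with \eqref{eq:A4} and the uniqueness of $q^*$ deleted.

\subsection{Model Discussion}

In a large model the attacker may be able to imitate distributions outside $Q$. For $t\ge0$ and $f:\X^m\to[0,1]$, put
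\[
S_t(f)=\lim_{\delta\downarrow0}\ \sup_{q\in Q_{t+\delta}}q^m(f).
\]
Let $\Qb_t$ be the set of measures $\rho$ on $\X$ with $|\rho|\le1$ such that
\begin{equation}\label{eq:closure}
\rho^m(f)\le S_t(f)\quad\text{for all } m\ge1\text{ and all } f:\X^m\to[0,1].
\end{equation}
Thus, against any test, an attacker with budget just above $t$ can evade detection essentially as often as $\rho$ does. The sets $\Qb_t$ contain $Q_t$, increase with $t$, and do not depend on $n$. Define
\[
C_*=\inf_{\rho\in\Qb_0}C(p,\rho),\qquad
\Delta(t)=\inf\{D(\nu\|p):\nu\in\Qb_t,\ |\nu|=1\},\qquad
\Delta(1-)=\inf_{t<1}\Delta(t).
\]
Under compactness the closure can be ignored.

\begin{lemma}\label{lem:compact}
Assume (C). For every probability measure $\nu$ and every $t\geq 0$,
\[
\inf_{\rho\in\Qb_t}D(\nu\|\rho)=\inf_{q\in Q_t}D(\nu\|q).
\]
Consequently the probability measures in $\Qb_t$ are those of $Q_t$, and
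\[
C_*=\inf_{q\in Q_0}C(p,q),\qquad \Delta(t)=\inf_{q\in Q_t}D(q\|p).
\]
\end{lemma}

\begin{remark}
In general, neither $Q_t$ nor its weak closure gives the right answer. Let $p$ be uniform on $[0,1]$ and $c\equiv0$. Following \cite{MSW}, let $Q$ consist of the uniform distributions $q_k$ on the points whose $k$th binary digit is $1$. Then $C(p,q_k)=\log2$ for all $k$. But $q_k^m(f)\to p^m(f)$ for every bounded $f$, so $p\in\Qb_0$ and the exponent is zero. If instead $q_k$ is uniform on $\{1/k,\dots,k/k\}$, then $q_k\to p$ weakly, yet one sample detects every attack.
\end{remark}

\section{Main Results}

All proofs are in Appendix~\ref{app:proofs}.

\subsection{Existence of Equilibria}

\begin{proposition}\label{prop:exist}
Suppose that $Q$ is dominated by a $\sigma$-finite measure. Then $\eta$-equilibria exist for all $n$ and all $\eta>0$, so equilibrium sequences exist. If (C) also holds, a NE exists for every $n$.
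\end{proposition}

The results below apply to every equilibrium sequence, whether or not $Q$ is dominated.

\subsection{Concentration Properties of Equilibrium}

The proof in \cite{YL} shows that the support of $\sigma_n$ shrinks to $q^*$, and this is where \eqref{eq:A4} is used. We only bound the mass placed on costly attacks.

\begin{lemma}\label{lem:eq}
Suppose the attacker can gain at most $\eta$ by deviating from $(\sigma,\varphi)$, and let $\beta=q^n_\sigma(1-\varphi)$. Then
\begin{enumerate}[label=(\alph*)]
\item $\sigma(c)\le\beta+\eta$;
\item $\sigma\{c>1+\delta\}\le\eta/\delta$ for every $\delta>0$;
\item $\rho^n(1-\varphi)\le t+\beta+\eta$ for every $t\geq 0$ and $\rho\in\Qb_t$.
\end{enumerate}
\end{lemma}

By (a), costly attacks are played with probability at most of the order of the error. So if they account for a fixed share of the error, they must evade detection with substantial probability. The next proposition turns such information into a statement about one-sample distributions. It is the main technical step.

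\begin{proposition}\label{prop:key}
Let $a,b,t\in[0,\infty)$. Suppose that, along an infinite set of $n$, there are positive numbers $\delta_n\to0$ and probability measures $\tau_n$ on $Q_{t+\delta_n}$ and $\mu_n$ on $\X^n$ such that
\[
\mu_n\le e^{n(a+\delta_n)}p^n,\qquad \mu_n\le e^{n(b+\delta_n)}q^n_{\tau_n}.
\]
Then there are a probability measure $\nu$ and $\rho\in\Qb_t$ with $D(\nu\|p)\le a$ and $D(\nu\|\rho)\le b$.
\end{proposition}

The idea is to draw one sample from $\mu_n$ and to weight its points by one-step likelihood ratios. After smoothing, the unweighted empirical measure approximates $\nu$ and the weighted one approximates $\rho$. The compactness comes from a level set of $D(\cdot\|p)$, so none is needed from $Q$.

\subsection{Error Exponents}

\begin{theorem}\label{thm:main}
For any $\X$, $p$, $Q$, $c$ and $\gamma$, every equilibrium sequence satisfies
\[
\min\{C_*,\Delta(1)\}\le\liminf_{n\to\infty}E_n\le\limsup_{n\to\infty}E_n\le\min\{C_*,\Delta(1-)\}.
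\]
In particular, $E_n\to\min\{C_*,\Delta(1)\}$ unless $\Delta(1)<\min\{C_*,\Delta(1-)\}$.
\end{theorem}

We call the exceptional case a \emph{tie}. Changing the reward for evasion from $1$ to $s>0$ amounts to replacing $c$ by $c/s$. This leaves $C_*$ unchanged and replaces $\Delta(1)$ and $\Delta(1-)$ by $\Delta(s)$ and $\Delta(s-)$. Since $\Delta$ is monotone, ties occur for at most countably many $s$. There is no tie when $c\equiv0$, so $C_*$ is then the minimax Chernoff exponent for an arbitrary dominated alternative.

The term $\Delta$ has a simple meaning. An attack $q$ with $c(q)<1$ must be detected with probability at least about $1-c(q)$, or the attacker would switch to it. This forces a false alarm probability of about $e^{-nD(q\|p)}$, however rarely $q$ is played.

In regular models there is no exception.

\begin{corollary}\label{cor:explicit}
Assume (C), that the members of $Q$ have the same null sets, and that $D(\cdot\|p)$ is continuous on $Q$. Then \eqref{eq:formula} holds for every sequence of NE. In particular, it holds under (F).
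\end{corollary}

Under \eqref{eq:A4}, choosing $\nu=q$ in the definition of $C$ gives $C(p,q^*)\le D(q\|p)$ for all $q\in Q$. So the corollary contains Theorem 4.1 of \cite{YL}. It also shows that, under (F) with a unique $q^*$, the conclusion of that theorem holds \emph{if and only if} $D(q\|p)\ge C(p,q^*)$ whenever $c(q)<1$.

Without regularity, the statement that the exponent always exists is false.

\begin{proposition}\label{prop:tie}
There are games on three letters, with $Q$ closed, $p\notin Q$, and $c$ continuous with a unique minimizer, that have each of the following properties.
\begin{enumerate}[label=(\alph*)]
\item The outer bounds in Theorem~\ref{thm:main} differ, and one sequence of NE attains both.
\item $E_n$ fails to converge for every sequence of NE.
\end{enumerate}
\end{proposition}

Formula \eqref{eq:formula} depends on $c$ only through the sets $\{c=0\}$ and $\{c<1\}$. The values of the cost appear at the next order. Assume (F), and let $Q'$ be the closure of $\{c<1\}$. Put
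\[
D_*=\min_{q\in Q'}D(q\|p),\qquad M=\{q\in Q':D(q\|p)=D_*\},\qquad V(q)=\mathrm{Var}_q\Big(\log\frac qp\Big).
\]
Let $\Phi$ be the standard normal distribution function, with $\Phi^{-1}(1)=+\infty$.

\begin{theorem}\label{thm:second}
Assume (F) and $D_*<C_*$. For every sequence of NE,
\[
\lim_{n\to\infty}\sqrt n\,(E_n-D_*)=\inf_{q\in M}\sqrt{V(q)}\;\Phi^{-1}(c(q))\in(-\infty,+\infty].
\]
\end{theorem}

\section{Numerical Illustration}

The examples in \cite{YL} that violate \eqref{eq:A4} use Bernoulli distributions with $p=0.5$, $Q=[0.6,0.9]$ and $q^*=0.9$, so $C_*\approx0.11$. Computations up to $n=400$ suggested three different limits for three costs. In all three cases $c<1$ on $Q$. By Corollary~\ref{cor:explicit}, the limits are therefore all equal to $D(0.6\|0.5)\approx0.0201$. Theorem~\ref{thm:second} gives the approximation
\[
E_n\approx0.0201+0.1986\,\Phi^{-1}(c(0.6))/\sqrt n,
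\]
which accounts for most of the observed spread.

\begin{center}
\begin{tabular}{lccc}
\toprule
Cost & $c(0.6)$ & Reported in \cite{YL} & Approximation at $n=400$\\
\midrule
$3|q-0.9|$ & $0.9$ & $0.032$ & $0.033$\\
$2|q-0.9|$ & $0.6$ & $0.023$ & $0.023$\\
$(q-0.9)^2$ & $0.09$ & $0.011$ & $0.007$\\
\bottomrule
\end{tabular}
\end{center}

\section{Concluding Remarks}

Away from ties, the equilibrium exponent is determined by two quantities: how well the cheapest attacks can be told apart from $p$, and how closely an affordable attack can imitate $p$. At a tie we have bounds only, and they cannot be improved in general. We have not proved that equilibria exist for undominated $Q$. The second-order term also remains open for general alphabets, and when $C_*\le D_*$.

\appendix

\section{Hypothesis Testing Game: Neyman-Pearson Formulation}

Fix $\varepsilon\in(0,1)$. The defender is now restricted to tests with $p^n(\varphi)\le\varepsilon$, and he minimizes $e_n(\sigma,\varphi)=q^n_\sigma(1-\varphi)$. The attacker's utility is unchanged. Proposition~\ref{prop:exist} and Lemma~\ref{lem:eq} remain valid. Let
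\[
\kappa=\inf\{t\geq 0:p\in\Qb_t\}
\]
be the cost of imitating the normal user.

\begin{theorem}\label{thm:np}
For any $\X$, $p$, $Q$ and $c$, every equilibrium sequence of the Neyman-Pearson game satisfies the following.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa>1-\varepsilon$, then $E_n\to\inf_{\rho\in\Qb_0}D(p\|\rho)$.
\item If $\kappa<1-\varepsilon$, then $\liminf_n e_n\ge1-\varepsilon-\kappa>0$.
\end{enumerate}
\end{theorem}

If (C) holds and $p\notin Q$, Lemma~\ref{lem:compact} gives $\kappa=\infty$, and the exponent is $\inf_{q\in Q_0}D(p\|q)$. So Theorem A.1 of \cite{YL} holds without \eqref{eq:A4}.

\begin{remark}
When $\kappa=1-\varepsilon$, the data do not determine the exponent. Take $Q=\{p,q^*\}$ with $q^*\perp p$, $c(q^*)=0$ and $c(p)=1-\varepsilon$. Consider a test equal to $\varepsilon$ almost surely under $p^n$, and to $1$ almost surely under $(q^*)^n$. It forms a NE with every $\sigma$, and the error is $(1-\varepsilon)\sigma\{p\}$.
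\end{remark}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:compact}}

The inequality $\le$ holds because $Q_t\subseteq\Qb_t$. For the converse, let $r<\inf_{q\in Q_t}D(\nu\|q)$. By \eqref{eq:DV}, after adding a constant, each $q\in Q_t$ has a bounded continuous $h$ with $\nu(h)>r$ and $q(e^h)<1$. Finitely many of the open sets $\{q:q(e^{h_j})<1\}$ cover $Q_t$. The compact sets $Q_{t+\delta}$ decrease to $Q_t$, so these open sets also cover $Q_{t+\delta}$ for some $\delta>0$.

Put $F_m(x)=\min_j\sum_{i\le m}h_j(x_i)$. Then $q^m(e^{F_m})\le1$ for all $q\in Q_{t+\delta}$. By \eqref{eq:closure} and scaling, $\rho^m(e^{F_m})\le1$ for all $\rho\in\Qb_t$. Hence \eqref{eq:DV} gives
\[
mD(\nu\|\rho)=D(\nu^m\|\rho^m)\ge\nu^m(F_m).
\]
By the law of large numbers, $\nu^m(F_m)/m\to\min_j\nu(h_j)>r$. This proves the identity.

If $\nu\in\Qb_t$ is a probability measure, the identity gives $\inf_{q\in Q_t}D(\nu\|q)=0$. Pinsker's inequality and closedness then give $\nu\in Q_t$. The formulas for $\Delta$ and $C_*$ follow, the latter by exchanging the two infima.\qed

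\subsection{Proof of Proposition~\ref{prop:exist}}

Let $L(\sigma,\varphi)=e_n(\sigma,\varphi)-\sigma(c)$. A deviation by the attacker increases $L$ by her gain, and a deviation by the defender decreases $L$ by his gain.

Let $\xi$ be a $\sigma$-finite measure dominating $p$ and $Q$. In both formulations the admissible tests form a convex weak-$*$ compact subset of $L^\infty(\xi^n)$. The function $L$ is affine in each argument and continuous in $\varphi$. Under these conditions the minimax theorem \cite{Fan} gives
\[
\min_\varphi\sup_\sigma L=\sup_\sigma\min_\varphi L,
\]
where $\sigma$ ranges over finitely supported strategies. An optimal $\varphi$ and an $\eta$-optimal $\sigma$ form an $\eta$-equilibrium.

Now assume (C). Then $Q_0\ne\emptyset$, and every $q$ with $c(q)>1$ is worse for the attacker than a point of $Q_0$. So we may restrict $\sigma$ to the compact set of probability measures on $Q_1$. Continuous tests are dense among tests in $L^1(p^n+q^n_\sigma)$. In the Neyman-Pearson case, a factor close to one restores the level. Thus $\min_\varphi e_n(\sigma,\varphi)$ is an infimum of continuous functions of $\sigma$. Since $c$ is lower semicontinuous, $\min_\varphi L$ is upper semicontinuous in $\sigma$ and attains its supremum. We can then take $\eta=0$.\qed

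\subsection{Proof of Lemma~\ref{lem:eq}}

Let $v=\sup_{q\in Q}\{q^n(1-\varphi)-c(q)\}$. Then $v\ge0$ because $\inf c=0$, and $\beta-\sigma(c)\ge v-\eta$ by hypothesis. This gives (a), and also $v\le\beta+\eta$.

The function $v-q^n(1-\varphi)+c(q)$ is nonnegative, has $\sigma$-mean at most $\eta$, and exceeds $\delta$ where $c>1+\delta$. This gives (b).

Finally, $q^n(1-\varphi)\le v+c(q)$ for all $q$, so $S_t(1-\varphi)\le v+t$. This gives (c).\qed

\subsection{Proof of Proposition~\ref{prop:key}}

\paragraph{Step 1: a compact space.}
Given $m\geq1$ and $\theta>0$, put $\lambda=(m(a+1)+\log2)/\theta$. Call $h:\X^m\to[0,1]$ \emph{$\theta$-small} if $p^m(h)\le e^{-\lambda}$. In that case $p^m(e^{\lambda h})\le1+e^\lambda p^m(h)\le2$. So \eqref{eq:DV} gives
\begin{equation}\label{eq:small}
\nu^m(h)\le\theta\quad\text{whenever } D(\nu\|p)\le a+1.
\end{equation}

Let $\mathcal K$ be the set of sequences of measures $(\nu,\rho_1,\rho_2,\dots)$ such that $\nu$ is a probability measure, $D(\nu\|p)\le a+1$, and $\rho_K\le K\nu$ and $\rho_K\le\rho_{K+1}$ for all $K$. Give it the topology of setwise convergence in each coordinate. Then $\mathcal K$ is compact by Tychonoff's theorem. Indeed, setwise limits are finitely additive, and \eqref{eq:small} with $m=1$ makes them countably additive. Moreover $D$ is jointly lower semicontinuous, by the partition formula in \eqref{eq:DV}.

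For $f:\X^m\to[0,1]$ and a finite partition $\pi$ of $\X$, let $f_\pi$ be the $p^m$-average of $f$ on each product of cells, and zero on null products. Finite unions of rectangles generate the product $\sigma$-field. Hence $|f-f_\pi|$ is $\theta$-small for all refinements $\pi$ of a suitable partition. For such $\pi$, \eqref{eq:small} gives
\begin{equation}\label{eq:approx}
|\rho_K^m(f)-\rho_K^m(f_\pi)|\le K^m\theta\quad\text{on }\mathcal K.
\end{equation}
Since $\rho_K^m(f_\pi)$ is a polynomial in the masses of the cells, $\rho_K^m(f)$ is continuous on $\mathcal K$.

Each of the following conditions therefore defines a closed subset of $\mathcal K$:
\begin{equation}\label{eq:constraints}
D(\nu\|p)\le a+\zeta,\qquad D(\nu\|\rho_K)\le b+\frac1K+\zeta,\qquad \rho_K^m(f)\le S_t(f)+\zeta.
\end{equation}
Here $\zeta\in(0,1)$, $K,m\ge1$, and $f:\X^m\to[0,1]$ is symmetric.

We show below that any finitely many of these conditions can be met together. By compactness, some point of $\mathcal K$ then meets them all. For that point let $\rho=\sup_K\rho_K$. Monotone convergence gives $\rho^m(f)\le S_t(f)$ for symmetric $f$. Symmetrizing $f$ changes neither side, so this holds for all $f$. The choice $m=1$, $f=1$ gives $|\rho|\le1$, and thus $\rho\in\Qb_t$. Also $D(\nu\|p)\le a$, and $D(\nu\|\rho)\le D(\nu\|\rho_K)\le b+1/K$ for all $K$. This proves the proposition.

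So fix $\zeta$, an integer $K_0$ and a finite list of symmetric functions $f$. Choose $\theta$ with $K_0^m\theta\le\zeta/4$ for each $m$ occurring in the list. Choose $\pi$ so that each $|f-f_\pi|$ is $\theta$-small.

\paragraph{Step 2: weights.}
On $Q\times\X^n$, with coordinates $(q,X_1,\dots,X_n)$, consider
\[
R(dq,dx)=\tau_n(dq)\,q^n(dx),\qquad Z=\frac{d\mu_n}{dq^n_{\tau_n}}(X_1,\dots,X_n)\le e^{n(b+\delta_n)},\qquad d\PP=Z\,dR.
\]
Under $\PP$ the sample has law $\mu_n$. Let $\F_i$ be generated by $q,X_1,\dots,X_i$, and put
\[
Z_i=\EE_R[Z\mid\F_i],\qquad G_i=Z_{i-1}/Z_i.
\]
The $G_i$ are $\PP$-almost surely positive and finite. Write $\EE$ for expectation under $\PP$. If $Y\ge0$ is bounded and $\F_i$-measurable and $B\in\F_{i-1}$, then
\[
\EE[1_BG_iY]=\EE_R[1_BZ_{i-1}1_{\{Z_i>0\}}Y]\le\EE_R[1_BZ_{i-1}Y]=\EE\big[1_B\,\EE_R[Y\mid\F_{i-1}]\big].
\]
That is,
\begin{equation}\label{eq:super}
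\EE[G_iY\mid\F_{i-1}]\le\EE_R[Y\mid\F_{i-1}].
\end{equation}

For $K\le K_0$ put $H_i=\min\{G_i,K\}$. For $g:\X^m\to[0,1]$ define
\[
U(g)=\binom nm^{-1}\sum_{i_1<\dots<i_m}g(X_{i_1},\dots,X_{i_m}),\qquad
W(g)=\binom nm^{-1}\sum_{i_1<\dots<i_m}H_{i_1}\cdots H_{i_m}\,g(X_{i_1},\dots,X_{i_m}).
\]
Let $\hat\nu$ and $p_\pi$ be the distributions induced on the cells of $\pi$ by the sample and by $p$. We claim that, for each $K\le K_0$ and each listed $f$, each of the following events has $\PP$-probability tending to one:
\begin{enumerate}[label=(\roman*)]
\item $D(\hat\nu\|p_\pi)\le a+\zeta$;
\item $U(|f-f_\pi|)\le\theta$;
\item $-\frac1n\sum_i\log H_i\le b+1/K+\zeta$;
\item $W(f)\le S_t(f)+\zeta/4$.
\end{enumerate}

Claim (i) follows from \eqref{eq:types} and $\mu_n\le e^{n(a+\delta_n)}p^n$.

For (ii), let $h=|f-f_\pi|$ and $k=\lfloor n/m\rfloor$. As in \cite{H63}, $kU(h)$ is the average, over permutations of the sample, of a sum of $h$ over $k$ disjoint blocks. Jensen's inequality gives $p^n(e^{\lambda kU(h)})\le2^k$, and so
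\[
p^n(U(h)>\theta)\le2^ke^{-\lambda k\theta}=e^{-km(a+1)}.
\]
This still tends to zero after multiplication by $e^{n(a+\delta_n)}$.

For (iii), note that $\prod_iG_i=Z_0/Z$ and $\PP(Z_0<1/n)\le1/n$. By \eqref{eq:super},
\[
\EE[\max\{1,G_i/K\}\mid\F_{i-1}]\le1+1/K.
\]
So $\prod_i\max\{1,G_i/K\}$ has mean at most $e^{n/K}$, and it exceeds $ne^{n/K}$ with probability at most $1/n$. Since $H_i=G_i/\max\{1,G_i/K\}$, with probability at least $1-2/n$ we have
\[
\prod_iH_i\ge n^{-2}e^{-n(b+\delta_n+1/K)}.
\]

For (iv), let $f_j(x_1,\dots,x_j)$ be the integral of $f$ over its last $m-j$ arguments with respect to $q^{m-j}$. Put
\[
W_j=\binom nm^{-1}\sum_{i_1<\dots<i_m}H_{i_1}\cdots H_{i_j}\,f_j(X_{i_1},\dots,X_{i_j}).
\]
Then $W_m=W(f)$. Also $W_0=q^m(f)\le S_t(f)+o(1)$, uniformly over $q\in Q_{t+\delta_n}$. Each summand of $W_j-W_{j-1}$ has the form
\[
H_{i_1}\cdots H_{i_{j-1}}\big[H_{i_j}f_j(X_{i_1},\dots,X_{i_j})-f_{j-1}(X_{i_1},\dots,X_{i_{j-1}})\big].
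\]
Group the summands by the value $i$ of $i_j$, to write $W_j-W_{j-1}=\sum_{i\le n}\xi_i$. Each $\xi_i$ is $\F_i$-measurable. It satisfies $|\xi_i|\le mK^m/n$, because a fraction $m/n$ of the index sets contain $i$. Under $R$, given $\F_{i-1}$, the point $X_i$ has law $q$. Thus \eqref{eq:super} and $H_i\le G_i$ give $\EE[\xi_i\mid\F_{i-1}]\le0$. By the Azuma--Hoeffding inequality, $\PP(W_j-W_{j-1}>\zeta/(8m))\to0$. Summing over $j\leq m$ proves (iv).

\paragraph{Step 3: a point of $\mathcal K$.}
For large $n$, choose an outcome at which (i)--(iv) hold for all $K\le K_0$ and all listed $f$, and at which no $X_i$ lies in a $p$-null cell. The last requirement holds almost surely since $\mu_n\ll p^n$. Let $A_i$ be the cell containing $X_i$, and define
\[
\nu=\frac1n\sum_ip(\cdot\mid A_i),\qquad \rho_K=\frac1n\sum_i\min\{G_i,K\}\,p(\cdot\mid A_i)\quad(K\ge1).
\]
By (i), $D(\nu\|p)=D(\hat\nu\|p_\pi)\le a+\zeta$. In particular this sequence belongs to $\mathcal K$.

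Let $K\le K_0$. On each cell charged by $\nu$, the density $d\rho_K/d\nu$ is the average of $H_i$ over the sample points in that cell. Jensen's inequality and (iii) give
\[
D(\nu\|\rho_K)\le-\frac1n\sum_i\log H_i\le b+\frac1K+\zeta.
\]
Since $f_\pi$ is symmetric and constant on products of cells,
\[
\rho_K^m(f_\pi)=n^{-m}\sum_{i_1,\dots,i_m}H_{i_1}\cdots H_{i_m}f_\pi(X_{i_1},\dots,X_{i_m})=W(f_\pi)+O(1/n).
\]
The error term comes from repeated indices, and its constant depends only on $K$ and $m$. By (ii), $W(f_\pi)\le W(f)+K^m\theta$. Combining this with \eqref{eq:approx} and (iv), we get
\[
\rho_K^m(f)\le S_t(f)+\zeta/4+2K^m\theta+O(1/n)\le S_t(f)+\zeta
\]
for large $n$. So the chosen conditions from \eqref{eq:constraints} all hold.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Upper bound on $E_n$.}
Let $r>C_*$. Choose $\rho\in\Qb_0$ and $\nu$ with $D(\nu\|p)<r$ and $D(\nu\|\rho)<r$. By Lemma~\ref{lem:eq}(c) and \eqref{eq:com},
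\[
e_n+\eta_n\ge\gamma p^n(\varphi_n)+\rho^n(1-\varphi_n)\ge e^{-nr}\big(\min\{\gamma,1\}-o(1)\big).
\]
Hence $\limsup E_n\le r$.

Next let $r>\Delta(1-)$. Choose $t<1$ and a probability measure $\nu\in\Qb_t$ with $D(\nu\|p)<r$. Lemma~\ref{lem:eq}(c) gives $\nu^n(\varphi_n)\ge1-t-e_n-\eta_n$. By \eqref{eq:com},
\[
e_n\ge\gamma p^n(\varphi_n)\ge\gamma e^{-nr}\big(1-t-e_n-o(1)\big).
\]
So $(1+\gamma)e_n\ge\gamma e^{-nr}(1-t-o(1))$, and again $\limsup E_n\le r$.

\paragraph{Lower bound on $E_n$.}
Suppose that $e_n\ge e^{-nr}$ for infinitely many $n$, where $0<r<\infty$. We must show that $\min\{C_*,\Delta(1)\}\le r$. Along these $n$ we have $n\eta_n=o(e_n)$.

Let $\sigma^1,\sigma^2,\sigma^3$ be the restrictions of $\sigma_n$ to
\[
\{c\le1/n\},\qquad\{1/n<c\le1+1/n\},\qquad\{c>1+1/n\}.
\]
By Lemma~\ref{lem:eq}(a) and (b), $|\sigma^2|\le2ne_n$ and $|\sigma^3|\le n\eta_n$ for large $n$.

Write $\wedge$ for the minimum of two measures, and put $\omega^j=(\gamma p^n)\wedge q^n_{\sigma^j}$. The least error attainable against $\sigma_n$ is $|(\gamma p^n)\wedge q^n_{\sigma_n}|$. Therefore
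\[
e_n-\eta_n\le|(\gamma p^n)\wedge q^n_{\sigma_n}|\le|\omega^1|+|\omega^2|+n\eta_n.
\]
So for some fixed $j\in\{1,2\}$ and infinitely many of these $n$, we have $|\omega^j|\ge e_n/3$. Put $\mu_n=\omega^j/|\omega^j|$ and $\tau_n=\sigma^j/|\sigma^j|$. Then
\[
\mu_n\le3\gamma e^{nr}p^n,\qquad \mu_n\le\frac{3|\sigma^j|}{e_n}\,q^n_{\tau_n}.
\]

If $j=1$, the last factor is at most $3e^{nr}$. Proposition~\ref{prop:key} with $(a,b,t)=(r,r,0)$ gives $C_*\le r$.

If $j=2$, the factor is at most $6n$. Proposition~\ref{prop:key} with $(a,b,t)=(r,0,1)$ gives $\nu$ and $\rho\in\Qb_1$ with $D(\nu\|p)\le r$ and $D(\nu\|\rho)\le0$. Hence $\nu=\rho\in\Qb_1$, and $\Delta(1)\le r$.\qed

\subsection{Proof of Corollary~\ref{cor:explicit}}

Fix $q^*\in Q_0$ and a test $\varphi$. An attack $q$ with $c(q)\ge1$ earns at most zero, while $q^*$ earns at least zero. Equality would require $q^n(1-\varphi)=1$ and $(q^*)^n(1-\varphi)=0$, which is impossible because $q\ll q^*$. So every NE has $\sigma_n\{c<1\}=1$.

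Each NE is therefore also a NE of the game in which $Q$ is replaced by the closure $Q'\subseteq Q_1$ of $\{c<1\}$. That game satisfies (C). For it, Lemma~\ref{lem:compact} and continuity give
\[
\Delta(1)=\inf_{q\in Q'}D(q\|p)=\inf_{c(q)<1}D(q\|p)=\Delta(1-),\qquad C_*=\inf_{q\in Q_0}C(p,q).
\]
Now apply Theorem~\ref{thm:main}.\qed

\subsection{Proof of Proposition~\ref{prop:tie}}

In both examples $\X=\{0,1,2\}$, $p=(\frac12,\frac12,0)$, $q^*=(0,0,1)$ and $c(q^*)=0$.

(a) Let $Q=\{q^*,\nu\}$ with $\nu=(1,0,0)$ and $c(\nu)=1$. By Lemma~\ref{lem:compact}, $\Delta(1)=\log2$ and $C_*=\Delta(1-)=\infty$. Let the defender declare an attack exactly when the letter $2$ appears. Both attacks then earn zero. This test is a best response whenever $\nu$ is played with probability $w_n\le\gamma2^{-n}$, and the error is $w_n$. Let $w_n$ alternate between $\min\{1,\gamma2^{-n}\}$ and $e^{-n^2}\min\{1,\gamma2^{-n}\}$. Then $\liminf E_n=\log2$ and $\limsup E_n=\infty$.

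(b) Let $\nu=(\frac23,\frac13,0)$, $n_1=4$ and $n_{k+1}=4^{n_k^2}$. Let $Q=\{q^*,\nu,q_1,q_2,\dots\}$, where
\[
q_k=(1-n_k^{-2})\nu+n_k^{-2}q^*,\qquad c(q_k)=1-n_k^{-1/2},\qquad c(\nu)=1.
\]
Then $Q$ is closed and $c$ is continuous, so NE exist. Take any sequence of them.

For $n=n_k$ we have $q_k^n\ge(1-1/n)\nu^n$. Lemma~\ref{lem:eq}(c), applied to $q_k$, gives $\nu^n(\varphi_n)\ge n^{-1/2}-1/n-e_n$. By Chebyshev's inequality, the $o(1)$ in \eqref{eq:com} is $O(1/n)$ here. So for any $r>D(\nu\|p)$,
\[
e_n\ge\gamma e^{-nr}\big(n^{-1/2}-O(1/n)-e_n\big).
\]
Hence $\liminf E_n\le D(\nu\|p)<0.06$.

For $n=n_k^2$, let $\psi$ declare an attack on the all-zero word and on every word containing a $2$. It always detects $q^*$. For $j\le k$, we have $q_j^n(1-\psi)\le e^{-1}\le\frac34c(q_j)$. For $q=\nu$, and for $q=q_j$ with $j>k$, we have
\[
q^n(1-\psi)\le1-(2/3)^n,\qquad c(q)\ge1-2^{-n}.
\]
Thus $q^n(1-\psi)\le\ell\,c(q)$ on all of $Q$, with $\ell=1-(2/3)^n+2^{-n}$. By Lemma~\ref{lem:eq}(a),
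\[
e_n\le e_n(\sigma_n,\psi)\le\gamma2^{-n}+\ell e_n.
\]
So $e_n=O((3/4)^n)$ along these $n$, and $\limsup E_n\ge\log(4/3)>0.28$.\qed

\subsection{Proof of Theorem~\ref{thm:second}}

Let $z_*$ denote the claimed limit and let $d=|\X|$. Under (F), $D_*>0$ and $V>0$ on $Q$. In particular $e_n\to0$, by Corollary~\ref{cor:explicit}.

Fix $r\in(D_*,C_*)$. Since $C(p,\cdot)$ is continuous on the compact set $Q$, there is $\delta>0$ with $C(p,q)>r$ for all $q\in Q_\delta$. For $q\in M$ we have $C(p,q)\le D(q\|p)<r$. Hence $c>\delta$ on $M$, and $z_*>-\infty$.

\paragraph{Upper bound on $E_n$.}
There is nothing to prove if $z_*=\infty$. Otherwise let $z>z_*$, and choose $q\in M$ with $\Phi(z/\sqrt{V(q)})>c(q)$. Put
\[
T_n=\{\log(q^n/p^n)\le nD_*+z\sqrt n\}.
\]
The central limit theorem gives $q^n(T_n)\to\Phi(z/\sqrt{V(q)})$. Lemma~\ref{lem:eq}(c) gives $q^n(1-\varphi_n)\le c(q)+o(1)$. So $q^n(\varphi_n1_{T_n})$ is bounded away from zero for large $n$. Since
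\[
e_n\ge\gamma p^n(\varphi_n)\ge\gamma e^{-nD_*-z\sqrt n}\,q^n(\varphi_n1_{T_n}),
\]
we obtain $\limsup\sqrt n(E_n-D_*)\le z$.

\paragraph{Lower bound on $E_n$.}
Let $z<z_*$ be real. Let $\psi_n$ declare an attack when the empirical distribution satisfies $D(\hat\nu\|p)>D_*+z/\sqrt n$. By \eqref{eq:types},
\[
p^n(\psi_n)\le(n+1)^de^{-nD_*-z\sqrt n}.
\]
For large $n$, an accepted $\hat\nu$ has $D(\hat\nu\|p)\le r$, and hence $D(\hat\nu\|q)>r$ for all $q\in Q_\delta$. So $q^n(1-\psi_n)\le(n+1)^de^{-nr}$ on $Q_\delta$.

On the compact set $Q''=Q'\cap\{c\ge\delta\}$, we claim that
\begin{equation}\label{eq:ratio}
\limsup_{n\to\infty}\ \max_{q\in Q''}\frac{q^n(1-\psi_n)}{c(q)}<1.
\end{equation}
Take maximizers $q_n$, and pass to a subsequence that attains the upper limit and along which $q_n\to q$. Since $D(\hat\nu\|p)\ge\hat\nu(\log(q_n/p))$, acceptance implies
\[
\sum_{i\le n}\log\frac{q_n}{p}(X_i)\le nD_*+z\sqrt n.
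\]
Under $q_n$ the summands are uniformly bounded, with mean $D(q_n\|p)\ge D_*$ and variance tending to $V(q)>0$. If $q\notin M$, the probability of this event tends to zero by Chebyshev's inequality. If $q\in M$, the Berry--Esseen theorem bounds its upper limit by $\Phi(z/\sqrt{V(q)})$, which is less than $c(q)$. This proves \eqref{eq:ratio}.

By the proof of Corollary~\ref{cor:explicit}, $\sigma_n$ is carried by $Q'$. So there is a fixed $\ell<1$ such that, for large $n$,
\[
e_n\le e_n(\sigma_n,\psi_n)\le(n+1)^d\big(\gamma e^{-nD_*-z\sqrt n}+e^{-nr}\big)+\ell\,\sigma_n(c).
\]
By Lemma~\ref{lem:eq}(a), $\sigma_n(c)\le e_n$, so the last term can be absorbed into the left side. Hence $\liminf\sqrt n(E_n-D_*)\ge z$.\qed

\subsection{Proof of Theorem~\ref{thm:np}}

For (b), apply Lemma~\ref{lem:eq}(c) with $\rho=p$ and any $t>\kappa$. It gives $1-\varepsilon\le t+e_n+\eta_n$.

For (a), first let $\rho\in\Qb_0$ and $r>D(p\|\rho)$. Lemma~\ref{lem:eq}(c) and \eqref{eq:com} give
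\[
e_n+\eta_n\ge\rho^n(1-\varphi_n)\ge e^{-nr}(1-\varepsilon-o(1)).
\]
So $\limsup E_n\le\inf_{\rho\in\Qb_0}D(p\|\rho)$.

Conversely, suppose that $e_n\ge e^{-nr}$ for infinitely many $n$, where $0<r<\infty$, and consider only these $n$. Fix $s\in(1-\varepsilon,\kappa)$, and then $\delta\in(0,\varepsilon/2)$ with
\[
2\delta+(1-\varepsilon+2\delta)/s<1.
\]
Let $\sigma^1,\sigma^2,\sigma^3$ be the restrictions of $\sigma_n$ to $\{c\le1/n\}$, $\{1/n<c\le s\}$ and $\{c>s\}$. For large $n$, Lemma~\ref{lem:eq}(a) gives $|\sigma^2|\le2ne_n$ and $|\sigma^3|\le(e_n+\eta_n)/s$.

For $j=1,2$, the Hahn decomposition gives a set $A_j$ with $q^n_{\sigma^j}\ge\delta e_np^n$ on $A_j$, and the reverse inequality off $A_j$. Suppose that $p^n(A_j)\le\delta$ for both $j$. The test equal to $1$ on $A_1\cup A_2$ and to $\varepsilon-2\delta$ elsewhere is then admissible. Its error against $\sigma_n$ is at most
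\[
2\delta e_n+(1-\varepsilon+2\delta)(e_n+\eta_n)/s.
\]
For large $n$ this is less than $e_n-\eta_n$, which contradicts the equilibrium property.

So $p^n(A_j)>\delta$ for some fixed $j$ and infinitely many $n$. With $\mu_n=p^n(\cdot\mid A_j)$ and $\tau_n=\sigma^j/|\sigma^j|$, we have
\[
\mu_n\le\frac1\delta\,p^n,\qquad\mu_n\le\frac{|\sigma^j|}{\delta^2e_n}\,q^n_{\tau_n}.
\]
If $j=2$, Proposition~\ref{prop:key} with $(a,b,t)=(0,0,s)$ gives $p\in\Qb_s$, contrary to $s<\kappa$. Hence $j=1$. Proposition~\ref{prop:key} with $(a,b,t)=(0,r,0)$ now gives $\nu=p$ and some $\rho\in\Qb_0$ with $D(p\|\rho)\le r$. Therefore $\liminf E_n\ge\inf_{\rho\in\Qb_0}D(p\|\rho)$.\qed

\end{document}
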